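# A short proof of critical-size homogenization with a maximal monotone boundary reaction

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the $p$-Laplacian outside a periodic array of particles of critical size, with a boundary reaction given by a maximal monotone graph. The thesis of Gómez-Castro [GC17] identifies the homogenized equation when the particles are balls (Theorem 1.9), and when they have a general shape, $p=2$ and the reaction is continuous with a Hölder-type bound (Theorem 1.11). We give one short proof of both theorems, valid for every $1<p<n$, every maximal monotone graph through the origin, and Lipschitz particles. One explicit cut-off splits a function into a macroscopic part and a part localized at the particles. This splitting gives both the upper and the lower bound for the energy.

## 1 Formulation of the microscopic problem

### 1.1 The domain and the critical scale

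Let $1<p<n$ and $p^*=np/(n-p)$, and let $\Omega\subset\mathbb R^n$ be bounded and open. The model particle $G_0$ is a bounded open set with Lipschitz boundary whose exterior $D=\mathbb R^n\setminus\overline{G_0}$ is connected. We write $B_R$ for the ball of radius $R$ centred at $0$, and $\omega_n$ for the area of the unit sphere. Given $C_0>0$, the critical scale is

$$
a_\varepsilon=C_0\,\varepsilon^{\frac n{n-p}},\qquad \gamma=\frac{n(p-1)}{n-p}.
$$

It will be used through the identities

$$
a_\varepsilon^{n-p}=C_0^{n-p}\varepsilon^n,\qquad \varepsilon^{-\gamma}a_\varepsilon^{p-1}=C_0^{p-1}. \tag{1}
$$

For $j\in\mathbb Z^n$ put $Y_\varepsilon^j=\varepsilon j+\varepsilon(-\frac12,\frac12)^n$ and $G_\varepsilon^j=\varepsilon j+a_\varepsilon G_0$. Let

$$
\Upsilon_\varepsilon=\{j:\overline{Y^j_\varepsilon}\subset\Omega\},\qquad
\Omega_\varepsilon=\Omega\setminus\bigcup_{j\in\Upsilon_\varepsilon}\overline{G_\varepsilon^j},\qquad
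S_\varepsilon=\bigcup_{j\in\Upsilon_\varepsilon}\partial G_\varepsilon^j .
$$

All sums and unions over $j$ run over $\Upsilon_\varepsilon$. Throughout, $\varepsilon$ is small and the constants $C$ do not depend on it. The notation $\|\cdot\|_q$ means the norm of $L^q(\Omega)$.

### 1.2 The equation and its energy

Let $f\in L^{p'}(\Omega)$, and let $\sigma$ be a maximal monotone graph of $\mathbb R^2$ with $0\in\sigma(0)$. Equivalently, $\sigma=\partial\Psi$, where $\Psi:\mathbb R\to[0,+\infty]$ is convex and lower semicontinuous and $\Psi(0)=0$. Dirichlet and Signorini conditions are particular cases. The problem is

$$
\begin{cases}
-\Delta_pu_\varepsilon=f&\text{in }\Omega_\varepsilon,\\
|\nabla u_\varepsilon|^{p-2}\partial_\nu u_\varepsilon+\varepsilon^{-\gamma}\sigma(u_\varepsilon)\ni0&\text{on }S_\varepsilon,\\
u_\varepsilon=0&\text{on }\partial\Omega,
\end{cases}\tag{2}
$$

where the normal $\nu$ points into the particles.

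Let $V_\varepsilon$ be the closure in $W^{1,p}(\Omega_\varepsilon)$ of the smooth functions that vanish near $\partial\Omega$. A *weak solution* is a function $u_\varepsilon\in V_\varepsilon$ such that $\Psi(u_\varepsilon)\in L^1(S_\varepsilon)$ and, for all $v\in V_\varepsilon$,

$$
\int_{\Omega_\varepsilon}|\nabla u_\varepsilon|^{p-2}\nabla u_\varepsilon\cdot\nabla(v-u_\varepsilon)+\varepsilon^{-\gamma}\int_{S_\varepsilon}\big(\Psi(v)-\Psi(u_\varepsilon)\big)\ge\int_{\Omega_\varepsilon}f(v-u_\varepsilon).
$$

A solution defined through a selection $\xi\in\sigma(u_\varepsilon)$ satisfies this inequality, because $\xi(v-u_\varepsilon)\le\Psi(v)-\Psi(u_\varepsilon)$. By convexity, the weak solutions are exactly the minimizers over $V_\varepsilon$ of

$$
J_\varepsilon(v)=\frac1p\int_{\Omega_\varepsilon}|\nabla v|^p+\varepsilon^{-\gamma}\int_{S_\varepsilon}\Psi(v)-\int_{\Omega_\varepsilon}fv .
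$$

## 2 Literature review

For Dirichlet conditions, the appearance of a "strange term" at the critical scale goes back to Marchenko and Khruslov [MK74] and to Cioranescu and Murat [CM97]. Kaizu [Kai89] studied semilinear boundary conditions. Goncharenko [Gon97] obtained, for balls in $\mathbb R^3$, the functional equation that determines the new reaction. The monograph [DGCS21] is devoted to this family of problems.

**Oscillating test functions.** Theorem 1.9 of [GC17] is due to Díaz, Gómez-Castro, Podol'skii and Shaposhnikova [DGCPS19]. Its proof uses explicit radial test functions, an asymptotic expansion of the $p$-Laplacian acting on them (Theorem 1.10 of [GC17]), and the convergence of integrals over small spheres to volume integrals. Theorem 1.11 is due to Díaz, Gómez-Castro, Shaposhnikova and Zubova [DGCSZ17]. It needs a separate construction of test functions from an exterior problem, with estimates on the solution of that problem.

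**The variational approach.** The argument closest to ours is that of Ansini and Braides [AB02] for Dirichlet holes; see [Bra26, §4.1] for a recent account of the variational method. We take from them the plan of making a function constant around each hole, so that its energy separates into a bulk term and a capacitary term. Their tool is a joining lemma, which is also the basis of recent work such as [AGL24]. It selects in each cell, by De Giorgi's pigeonhole argument, an annulus that carries little energy. One then passes to the limit in capacities at varying radii and in Riemann sums, and removes the auxiliary parameters.

**The present proof.** We replace the joining lemma by a linear operator that is the same in every cell. It is built from a logarithmic cut-off, whose gradient is small in the scale-invariant norm $L^n$. No annulus has to be selected, and the convergence proof involves only the limit $\varepsilon\to0$. The upper bound is obtained by applying the same operator directly to the limit solution and using Jensen's inequality. Thus we need no approximation by smooth functions, no regularization of $\sigma$ and no pointwise estimates. We never pass to the limit in a surface integral, and the cases $p<2$ and $p\ge2$ are treated together.

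The logarithmic cut-off is the classical proof that points have zero $n$-capacity. Estimating a cut-off error by the Hölder and Sobolev inequalities is familiar from concentration-compactness [Lio85], and inequality (10) below resembles the IMS localization formula. Our contribution is the proof obtained by combining these devices. Apart from them, we use only elementary convex analysis and the textbook Sobolev, Poincaré, Rellich, trace and extension theorems.

## 3 Homogenization of the critical case

### 3.1 Statement of the result

Fix $R_0$ with $\overline{G_0}\subset B_{R_0}$, and fix $\psi\in C_c^\infty(B_{2R_0})$ with $0\le\psi\le1$ and $\psi=1$ on $B_{R_0}$. On the space

$$
X=\{w\in L^{p^*}(D):\nabla w\in L^p(D)^n\}
$$

consider, for $s\in\mathbb R$, the energy of a single particle and its infimum:

$$
E(s,w)=\frac1p\int_D|\nabla w|^p+C_0^{p-1}\int_{\partial G_0}\Psi(s-w),\qquad \Phi(s)=\inf_{w\in X}E(s,w).
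$$

By Lemma 3 below, the infimum is attained at a unique $w_s$. The strange term is the total flux of $w_s$,

$$
H_{G_0}(s)=\int_D|\nabla w_s|^{p-2}\nabla w_s\cdot\nabla\psi .
$$

**Theorem 1.** *Under the assumptions of Section 1, problem (2) has a unique weak solution $u_\varepsilon$. There are extensions $\tilde u_\varepsilon$ of $u_\varepsilon$ such that $\tilde u_\varepsilon\rightharpoonup u$ in $W_0^{1,p}(\Omega)$, where $u$ is the unique weak solution of*

$$
-\Delta_pu+C_0^{n-p}H_{G_0}(u)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{3}
$$

*Moreover:*

*i) If $G_0=B_1$, then $C_0^{n-p}H_{G_0}(s)=\mathscr A\,|H(s)|^{p-2}H(s)$, where $H(s)$ is the unique solution $h$ of*

$$
\mathscr B_0|h|^{p-2}h\in\sigma(s-h), \tag{4}
$$

*and*

$$
\mathscr A=\Big(\frac{n-p}{p-1}\Big)^{p-1}C_0^{n-p}\omega_n,\qquad \mathscr B_0=\Big(\frac{n-p}{C_0(p-1)}\Big)^{p-1}.
$$

*ii) If $p=2$ and $\sigma$ is a continuous function with $|\sigma(t)|\le C(1+|t|)$, then $w_s$ is the unique weak solution of*

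$$
\Delta w=0\ \text{ in }D,\qquad \partial_\nu w=C_0\,\sigma(s-w)\ \text{ on }\partial G_0,\qquad w\to0\ \text{ as }|y|\to\infty, \tag{5}
$$

*and $H_{G_0}(s)=C_0\int_{\partial G_0}\sigma(s-w_s)$.*

**Remark.** Case i) gives Theorem 1.9 of [GC17], whose formula $H=(I+\sigma^{-1}\circ\Theta_{n,p})^{-1}$, with $\Theta_{n,p}(h)=\mathscr B_0|h|^{p-2}h$, is a rewriting of (4). Case ii) gives Theorem 1.11, since hypothesis (1.223) there implies continuity and linear growth. In the latter theorem the size of the particles should read $C_0\varepsilon^{n/(n-2)}$; the minus sign in its exponent is a misprint.

The convergence is proved in this section. Statements i) and ii) are computations on one particle, and are left to Section 4.

### 3.2 Extension operators and existence of solutions

The following construction is standard [CSJP79].

**Lemma 2.** *There are linear extension operators $P_\varepsilon:V_\varepsilon\to W_0^{1,p}(\Omega)$ with $\|\nabla P_\varepsilon v\|_p\le C\|\nabla v\|_{L^p(\Omega_\varepsilon)}$.*

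*Proof.* The set $A=B_{R_0}\setminus\overline{G_0}$ is a connected Lipschitz domain. Let $\mathcal E:W^{1,p}(A)\to W^{1,p}(B_{R_0})$ be a bounded linear extension operator, and put $Pv=\bar v+\mathcal E(v-\bar v)$, where $\bar v$ is the mean of $v$ over $A$. Poincaré's inequality gives

$$
\|\nabla Pv\|_{L^p(B_{R_0})}\le C\|\nabla v\|_{L^p(A)}.
$$

This estimate is invariant under translations and dilations. Apply it in each of the disjoint balls $\varepsilon j+a_\varepsilon B_{R_0}$ and add the $p$-th powers. ∎

Poincaré's inequality in $\Omega$ now gives

$$
\|v\|_{L^p(\Omega_\varepsilon)}\le C\|\nabla v\|_{L^p(\Omega_\varepsilon)}\qquad\text{for all }v\in V_\varepsilon. \tag{6}
$$

Hence $J_\varepsilon$ is coercive and strictly convex. It is lower semicontinuous, by the continuity of the trace and Fatou's lemma. So it has a unique minimizer $u_\varepsilon$. Since $J_\varepsilon(u_\varepsilon)\le J_\varepsilon(0)=0$ and $\Psi\ge0$, the extensions $\tilde u_\varepsilon=P_\varepsilon u_\varepsilon$ are bounded in $W_0^{1,p}(\Omega)$.

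### 3.3 The exterior problem

For $R\ge2R_0$, let $\Phi_R(s)$ be the infimum of $E(s,w)$ over those $w\in X$ that vanish outside $B_R$.

**Lemma 3.** *The functions $\Phi$ and $\Phi_R$ are convex, $0\le\Phi(s)\le\Phi_R(s)\le C|s|^p$ with $C$ independent of $R$, and $\Phi_R\to\Phi$ pointwise as $R\to\infty$. The infimum $\Phi(s)$ is attained at a unique $w_s$. Finally, $\Phi\in C^1(\mathbb R)$, $\Phi'=H_{G_0}$ and $|H_{G_0}(s)|\le C|s|^{p-1}$.*

*Proof.* Convexity follows from the joint convexity of $E$. The upper bound follows from the choice $w=s\psi$. For $w\in X$ and $k\ge1$, the function $\psi(\cdot/k)w$ has bounded support and the same trace as $w$. By Hölder's inequality,

$$
\|\nabla(\psi(\cdot/k)w)-\nabla w\|_{L^p(D)}\le\|\nabla w\|_{L^p(|y|>kR_0)}+\|\nabla\psi\|_{L^n}\|w\|_{L^{p^*}(|y|>kR_0)},
$$

which tends to $0$ as $k\to\infty$. Hence $\Phi_R\to\Phi$.

This truncation, the operator $P$ and Sobolev's inequality in $\mathbb R^n$ give $\|w\|_{L^{p^*}(D)}\le C\|\nabla w\|_{L^p(D)}$ on $X$. Thus $X$ is a reflexive Banach space for the norm $\|\nabla w\|_{L^p(D)}$. As for $J_\varepsilon$, the functional $E(s,\cdot)$ has a unique minimizer $w_s$. It satisfies $\|\nabla w_s\|_{L^p(D)}\le C|s|$, which gives the bound on $H_{G_0}$.

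Replacing $(s,w_s)$ by $(s+t,w_s+t\psi)$ does not change the boundary term. Therefore

$$
\Phi(s+t)\le E(s+t,w_s+t\psi)=\Phi(s)+tH_{G_0}(s)+o(t)\qquad\text{as }t\to0.
$$

So $H_{G_0}(s)$ is the only subgradient of the finite convex function $\Phi$ at $s$. This proves the last assertion. ∎

It follows that

$$
J(v)=\frac1p\int_\Omega|\nabla v|^p+C_0^{n-p}\int_\Omega\Phi(v)-\int_\Omega fv
$$

is coercive, strictly convex, continuous and Gâteaux differentiable on $W^{1,p}_0(\Omega)$. Its unique minimizer $u$ is the unique weak solution of (3).

The link between $J_\varepsilon$ and $E$ is a change of variables. Suppose that $w\in X$ and that $z(x)=-w((x-\varepsilon j)/a_\varepsilon)$ vanishes outside $Y^j_\varepsilon$. Then (1) gives

$$
\frac1p\int_{Y^j_\varepsilon\cap\Omega_\varepsilon}|\nabla z|^p+\varepsilon^{-\gamma}\int_{\partial G_\varepsilon^j}\Psi(s+z)=C_0^{n-p}\varepsilon^nE(s,w). \tag{7}
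$$

### 3.4 A splitting lemma

From now on $R=R_\varepsilon=(\varepsilon/a_\varepsilon)^{1/3}$, which tends to infinity. Define

$$
\zeta(y)=\begin{cases}1&|y|\le R,\\ 2-\dfrac{\log|y|}{\log R}&R\le|y|\le R^2,\\ 0&|y|\ge R^2,\end{cases}
\qquad\qquad \zeta_j(x)=\zeta\Big(\frac{x-\varepsilon j}{a_\varepsilon}\Big).
$$

The $L^n$ norm of a gradient is invariant under dilations, so

$$
\|\nabla\zeta_j\|_{L^n}=\big(\omega_n(\log R)^{1-n}\big)^{1/n}=:\eta_\varepsilon\longrightarrow0 . \tag{8}
$$

The function $\zeta_j$ equals $1$ on the ball $B^j_\varepsilon=\varepsilon j+a_\varepsilon B_R$, which contains $\overline{G^j_\varepsilon}$. Its support is a ball of radius $\varepsilon/R$ inside $Y^j_\varepsilon$. Hence the union $U_\varepsilon$ of these supports satisfies $|U_\varepsilon|\le CR^{-n}\to0$.

For $v\in W^{1,p}_0(\Omega)$, let $m_j$ be the mean of $v$ over $Y^j_\varepsilon$, and set

$$
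M_\varepsilon v=\sum_jm_j\mathbf 1_{Y^j_\varepsilon},\qquad Z_\varepsilon v=\sum_j\zeta_j\,(v-m_j),\qquad T_\varepsilon v=v-Z_\varepsilon v .
$$

Then $T_\varepsilon v\in W^{1,p}_0(\Omega)$. It equals the constant $m_j$ on $B^j_\varepsilon$, and it equals $v$ outside $U_\varepsilon$.

**Lemma 4.** *There are numbers $\delta_\varepsilon\to0$ such that, for every $v\in W^{1,p}_0(\Omega)$,*

$$
\|Z_\varepsilon v\|_p\le\|v-M_\varepsilon v\|_p\le\delta_\varepsilon\|\nabla v\|_p \tag{9}
$$

*and*

$$
\int_\Omega|\nabla T_\varepsilon v|^p+\int_{\Omega_\varepsilon}|\nabla Z_\varepsilon v|^p\le\int_{\Omega_\varepsilon}|\nabla v|^p+C\eta_\varepsilon\int_\Omega|\nabla v|^p. \tag{10}
$$

*Proof.* Clearly $|Z_\varepsilon v|\le|v-M_\varepsilon v|$. On each cell, $\|v-m_j\|_{L^p(Y^j_\varepsilon)}\le C\varepsilon\|\nabla v\|_{L^p(Y^j_\varepsilon)}$. The remaining set $N_\varepsilon=\Omega\setminus\bigcup_jY^j_\varepsilon$ has measure tending to $0$, and

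$$
\|v\|_{L^p(N_\varepsilon)}\le|N_\varepsilon|^{1/n}\|v\|_{p^*}\le C|N_\varepsilon|^{1/n}\|\nabla v\|_p.
$$

This proves (9).

With $\chi=\sum_j\zeta_j$ and $\rho=\sum_j(v-m_j)\nabla\zeta_j$, we have

$$
\nabla T_\varepsilon v=(1-\chi)\nabla v-\rho,\qquad \nabla Z_\varepsilon v=\chi\nabla v+\rho .
$$

The Sobolev–Poincaré inequality on a cube $Q$, namely $\|v-\bar v_Q\|_{L^{p^*}(Q)}\le C\|\nabla v\|_{L^p(Q)}$, has a constant independent of the size of $Q$. Since $\frac1p=\frac1{p^*}+\frac1n$, Hölder's inequality and (8) give

$$
\|\rho\|_{L^p(Y^j_\varepsilon)}\le\|v-m_j\|_{L^{p^*}(Y^j_\varepsilon)}\|\nabla\zeta_j\|_{L^n}\le C\eta_\varepsilon\|\nabla v\|_{L^p(Y^j_\varepsilon)} .
$$

Summing over $j$, we obtain $\|\rho\|_p\le C\eta_\varepsilon\|\nabla v\|_p$.

Now $(1-\chi)^p+\chi^p\le1$, and $\nabla T_\varepsilon v=0$ on the particles. By Minkowski's inequality, the left side of (10) is at most $\big(\|\nabla v\|_{L^p(\Omega_\varepsilon)}+2\|\rho\|_p\big)^p$. The inequality $(a+b)^p\le a^p+pb(a+b)^{p-1}$ finishes the proof. ∎

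### 3.5 Weak convergence

We prove the convergence statement of Theorem 1. We will use twice that

$$
\int_{U_\varepsilon}|fg_\varepsilon|\le\|f\|_{L^{p'}(U_\varepsilon)}\|g_\varepsilon\|_p\to0\qquad\text{if }(g_\varepsilon)\text{ is bounded in }L^p(\Omega). \tag{11}
$$

**Step 1. The lower bound.** Split $\tilde u_\varepsilon$, and let $m_j$ be its cell means. On $\partial G^j_\varepsilon$ we have $u_\varepsilon=m_j+Z_\varepsilon\tilde u_\varepsilon$. Apply (7) with $s=m_j$ and $z=\zeta_j(\tilde u_\varepsilon-m_j)$, and use $E\ge\Phi$ and $\Phi(0)=0$. This gives

$$
\frac1p\int_{\Omega_\varepsilon}|\nabla Z_\varepsilon\tilde u_\varepsilon|^p+\varepsilon^{-\gamma}\int_{S_\varepsilon}\Psi(u_\varepsilon)\ge C_0^{n-p}\sum_j\varepsilon^n\Phi(m_j)=C_0^{n-p}\int_\Omega\Phi(M_\varepsilon\tilde u_\varepsilon).
$$

Together with (10), it follows that

$$
\frac1p\int_\Omega|\nabla T_\varepsilon\tilde u_\varepsilon|^p+C_0^{n-p}\int_\Omega\Phi(M_\varepsilon\tilde u_\varepsilon)-\int_{\Omega_\varepsilon}fu_\varepsilon\le J_\varepsilon(u_\varepsilon)+C\eta_\varepsilon .
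$$

By (9), the functions $M_\varepsilon\tilde u_\varepsilon$ and $T_\varepsilon\tilde u_\varepsilon$ are bounded in $L^p(\Omega)$, and their difference tends to $0$ there. Since $|\Phi'(s)|\le C|s|^{p-1}$, we may replace the first by the second inside $\Phi$, at a cost $o(1)$. By (11), we may also replace $\int_{\Omega_\varepsilon}fu_\varepsilon$ by $\int_\Omega fT_\varepsilon\tilde u_\varepsilon$. Hence

$$
J(T_\varepsilon\tilde u_\varepsilon)\le J_\varepsilon(u_\varepsilon)+o(1). \tag{12}
$$

**Step 2. The upper bound.** Now split $u$, and let $m_j$ be its cell means. Choose $w^j\in X$ vanishing outside $B_R$ with $E(m_j,w^j)\le\Phi_R(m_j)+\varepsilon$. Define $v_\varepsilon\in V_\varepsilon$ by

$$
v_\varepsilon(x)=T_\varepsilon u(x)-\sum_jw^j\Big(\frac{x-\varepsilon j}{a_\varepsilon}\Big).
$$

The $j$-th term of the sum vanishes outside $B^j_\varepsilon$, and $T_\varepsilon u$ is the constant $m_j$ in that ball. So (7), (10) and Jensen's inequality for the nonnegative convex function $\Phi_R$ give

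$$
\begin{aligned}
\frac1p\int_{\Omega_\varepsilon}|\nabla v_\varepsilon|^p+\varepsilon^{-\gamma}\int_{S_\varepsilon}\Psi(v_\varepsilon)
&=\frac1p\int_\Omega|\nabla T_\varepsilon u|^p+C_0^{n-p}\sum_j\varepsilon^nE(m_j,w^j)\\
&\le\frac1p\int_\Omega|\nabla u|^p+C_0^{n-p}\int_\Omega\Phi_R(u)+C(\eta_\varepsilon+\varepsilon).
\end{aligned}
$$

By Lemma 3 and dominated convergence, $\int_\Omega\Phi_R(u)\to\int_\Omega\Phi(u)$. The displayed estimate and (6) show that $\|v_\varepsilon\|_{L^p(\Omega_\varepsilon)}$ is bounded. Since $v_\varepsilon=u$ outside $U_\varepsilon$, (11) gives $\int_{\Omega_\varepsilon}fv_\varepsilon\to\int_\Omega fu$. Hence

$$
J_\varepsilon(u_\varepsilon)\le J_\varepsilon(v_\varepsilon)\le J(u)+o(1). \tag{13}
$$

**Step 3. Conclusion.** By (12) and (13), $T_\varepsilon\tilde u_\varepsilon$ is a minimizing sequence for $J$. It is therefore bounded in $W^{1,p}_0(\Omega)$, and each of its weak limit points minimizes $J$. Thus $T_\varepsilon\tilde u_\varepsilon\rightharpoonup u$. The difference $\tilde u_\varepsilon-T_\varepsilon\tilde u_\varepsilon$ is bounded in $W^{1,p}_0(\Omega)$, and it tends to $0$ in $L^p(\Omega)$ by (9). We conclude that $\tilde u_\varepsilon\rightharpoonup u$ in $W^{1,p}_0(\Omega)$. ∎

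### 3.6 Strong convergence

The same inequalities give more.

**Corollary 5.** *We have $J_\varepsilon(u_\varepsilon)\to J(u)$, and $T_\varepsilon\tilde u_\varepsilon\to u$ strongly in $W^{1,p}_0(\Omega)$. Moreover, $\tilde u_\varepsilon\to u$ strongly in $W^{1,q}_0(\Omega)$ for $1\le q<p$.*

*Proof.* By (12) and (13), both $J_\varepsilon(u_\varepsilon)$ and $J(T_\varepsilon\tilde u_\varepsilon)$ tend to $J(u)$. The last two terms of $J(T_\varepsilon\tilde u_\varepsilon)$ converge, by Rellich's theorem. Hence $\|\nabla T_\varepsilon\tilde u_\varepsilon\|_p\to\|\nabla u\|_p$, and uniform convexity gives strong convergence. Finally, $\nabla Z_\varepsilon\tilde u_\varepsilon$ is bounded in $L^p$ and vanishes outside $U_\varepsilon$, so it tends to $0$ in $L^q$. ∎

## 4 Computation of the strange term

### 4.1 Spherical particles

*Proof of Theorem 1 i).* By uniqueness, $w_s$ is radial. Variations supported in $D$ show that $r^{n-1}|w_s'|^{p-2}w_s'$ is constant. Since $w_s\in L^{p^*}(D)$, it follows that

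$$
w_s(y)=h|y|^{-\theta}\quad\text{for some }h\in\mathbb R,\qquad\text{where }\theta=\frac{n-p}{p-1}.
$$

For every $t\in\mathbb R$ the function $t|y|^{-\theta}$ belongs to $X$, and

$$
E(s,t|y|^{-\theta})=\omega_nC_0^{p-1}\Big(\frac{\mathscr B_0}p|t|^p+\Psi(s-t)\Big).
$$

So $h$ is the unique minimizer of this strictly convex function of $t$. The minimality condition is exactly (4), and thus $h=H(s)$. Finally,

$$
|\nabla w_s|^{p-2}\nabla w_s=-\theta^{p-1}|h|^{p-2}h\,\frac y{|y|^n},\qquad -\int_D\frac y{|y|^n}\cdot\nabla\psi=\omega_n .
$$

Therefore $H_{G_0}(s)=\omega_n\theta^{p-1}|h|^{p-2}h$. Multiplying by $C_0^{n-p}$ gives the stated formula. ∎

### 4.2 Particles of general shape when $p=2$

*Proof of Theorem 1 ii).* Since $\sigma$ is continuous with at most linear growth, $E(s,\cdot)$ is Gâteaux differentiable on $X$. Its minimizer satisfies

$$
\int_D\nabla w_s\cdot\nabla\varphi=C_0\int_{\partial G_0}\sigma(s-w_s)\,\varphi\qquad\text{for all }\varphi\in X. \tag{14}
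$$

The choice $\varphi=\psi$ gives the formula for $H_{G_0}$. By (14), $w_s$ is harmonic in $D$. The mean value property then gives $|w_s(y)|\le C\|w_s\|_{L^{2^*}(y+B_1)}\to0$ as $|y|\to\infty$. So $w_s$ solves (5).

Let $\widehat w$ be any weak solution of (5). This means that $\widehat w\in H^1(D\cap B_r)$ for all large $r$, that $\widehat w\to0$ at infinity, and that $\widehat w$ satisfies (14) for test functions of bounded support. For $\delta>0$, the function $\varphi=(\widehat w-w_s-\delta)_+$ has bounded support. Subtracting the two equations and using the monotonicity of $\sigma$, we get

$$
\int_D|\nabla\varphi|^2=C_0\int_{\partial G_0}\big(\sigma(s-\widehat w)-\sigma(s-w_s)\big)\varphi\le0 .
$$

Thus $\varphi=0$ for every $\delta>0$, and so $\widehat w\le w_s$. Exchanging the roles of the two functions gives $\widehat w=w_s$. ∎
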